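# One spectrum does not determine the potential of a fractional Sturm–Liouville operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Rundell concluded from numerical experiments that one Dirichlet spectrum determines the potential of $-D^\alpha+q$, where $D^\alpha$ is the Caputo derivative of order $\alpha\in(1,2)$. We prove that this is false for every $\alpha\in(1,2)$. We also compute the generic dimension of the isospectral sets: it is zero for $\alpha\le3/2$ and tends to infinity as $\alpha\to2$. In the positive direction, one spectrum does determine small smooth potentials, and for irrational $\alpha$ it determines real-analytic potentials of any size.

## 1. The problem and the results

Let $1<\alpha<2$ and consider
$$-D^\alpha u+qu=\lambda u\quad(0<x<1),\qquad u(0)=u(1)=0. \tag{1}$$
The solution with $u(0)=0$, $u'(0)=1$ is defined by $u=x+J^\alpha((q-\lambda)u)$, where $J^\alpha$ is the Riemann–Liouville integral. The eigenvalues are the zeros of $\Delta_q(\lambda)=u(1,\lambda)$. Two potentials are *isospectral* if these zeros agree, with multiplicities.

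**Previous work.** For $\alpha=2$, one spectrum is insufficient and two suffice (Borg [1]). Jin and Rundell [6] gave numerical evidence that, in contrast, "one spectrum completely determines a general potential $q$ for $1<\alpha<2$"; see also [7]. They pointed out that a uniqueness theorem was lacking, and that their reconstructions deteriorate as $\alpha\to2$.

To my knowledge, neither a uniqueness theorem, even a local one, nor a counterexample has been available for this problem. The closest rigorous results concern transformation operators of fractional order (Malamud [9], Ignat'ev [4]) and the recovery of a convolution kernel rather than a potential (Ignatiev [5]).

**Results.** Put $\gamma=\alpha-1$, $\kappa=\alpha\sin(\pi\gamma)/\pi$, and
$$\rho(\theta)=\frac{\kappa\,\theta^\alpha(1-\theta)^{\alpha-2}}{\theta^{2\alpha}+2\theta^\alpha(1-\theta)^\alpha\cos\pi\gamma+(1-\theta)^{2\alpha}},\qquad m_\alpha(s)=\int_0^1\theta^{s+1}\rho(\theta)\,d\theta. \tag{2}$$
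Throughout, $\max\{1/\gamma,1/(1-\gamma)\}<p\le\infty$. Let $X_p$ be the real space $L^p(0,1)$ for $p<\infty$, and let $X_\infty=C[0,1]$.

Call $p$ *admissible* if $m_\alpha$ has no zero on the line $\operatorname{Re}s=-1/p$. Let $N_p(\alpha)$ be the number of zeros to the right of that line, with multiplicity. We shall see that this number is finite and that all large finite $p$ are admissible.

**Theorem 1.** *For every $\alpha\in(1,2)$ and every admissible $p$, there are two distinct isospectral potentials in $X_p$.*

Thus real counterexamples exist for every $\alpha$ in every $L^r$ with $r<\infty$. They can be taken continuous unless $m_\alpha$ has a purely imaginary zero, and in particular for all $\alpha\le3/2$.

**Theorem 2.** *Let $p$ be admissible.*

*(a) There is an open dense set $\Omega\subset X_p$, containing $0$, in which the isospectral classes are analytic manifolds of dimension $N_p(\alpha)$. If $N_p(\alpha)=0$, each point of $\Omega$ has a neighbourhood on which the spectrum determines the potential.*

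*(b) If $\alpha\le3/2$, then $m_\alpha$ has no zeros in $\operatorname{Re}s>-1$. So every $p$ is admissible and $N_p(\alpha)=0$.*

*(c) The number of zeros of $m_\alpha$ in $\operatorname{Re}s>0$, and hence $N_p(\alpha)$, tends to infinity as $\alpha\to2$.*

**Theorem 3.** *(a) For every $\alpha\in(1,2)$ there are $k$ and $\varepsilon>0$ such that isospectral potentials of $C^k[0,1]$-norm less than $\varepsilon$ coincide.*

*(b) If $\alpha$ is irrational, isospectral potentials that are real-analytic on $[0,1]$ coincide.*

Global uniqueness within $C^\infty[0,1]$, and within analytic potentials for rational $\alpha$, is not decided here.

**Method.** We use the scheme that Buterin [2] applied to convolution perturbations of $-y''+qy$. The spectrum is replaced by the kernel of the characteristic function. This gives a nonlinear "main equation" with a Hardy-type singularity at an endpoint and one compatibility condition involving the mean value. In [2] that equation is of Volterra type and is uniquely solvable. Here the endpoint singularity produces an index, and the non-Volterra terms produce a fold.

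Besides Wiener's lemma and the analytic Fredholm theorem, we use two standard facts. Hats denote Laplace transforms.

**(K)** (Krein [8].) Let $a=c\delta_0+V$, where $c\ne0$, $V\in L^1(\mathbb R_+)$, and $\hat a\ne0$ on $i\mathbb R$. Then $f\mapsto\int f(\cdot+\tau)\,a(d\tau)$ is surjective on $L^p(\mathbb R_+)$ and on $C[0,\infty]$. The dimension of its kernel is the number of zeros of $\hat a$ in $\operatorname{Re}z>0$.

**(PL)** (Phragmén–Lindelöf.) An entire function of order less than $1$ that tends to zero at both ends of the imaginary axis vanishes identically.

## 2. The main equation

### 2.1. A series for the characteristic function

We work with measures on $[0,\infty)$ in a variable $\tau$. **Juxtaposition means convolution**, with unit $1=\delta_0$. Powers of $\tau$ and cutoffs act by pointwise multiplication.

Put $j(\tau)=\tau^{\gamma-1}/(\alpha\Gamma(\gamma))$, so that $\hat j=z^{-\gamma}/\alpha$. Let $\partial=\alpha\frac{d}{d\tau}J^{1-\gamma}$, the left inverse of convolution with $j$. Define densities on $(1,\infty)$ by
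$$\mu(1+\sigma)=\phi(\sigma)=\frac{\kappa\sigma^{\alpha-2}}{\sigma^{2\alpha}+2\sigma^\alpha\cos\pi\gamma+1},\qquad \nu(1+\sigma)=\sigma^2\phi(\sigma).$$
Under $\theta=1/(1+\sigma)$ they become the densities $\rho(\theta)=(1+\sigma)^2\phi(\sigma)$ and $\rho(1-\theta)=\sigma^2\rho(\theta)$. Set
$$\mu_x(\tau)=x^{-1}\mu(\tau/x),\quad \nu_x(\tau)=x^{-1}\nu(\tau/x),\quad U_x=1-\mu_x,\quad W_x=1-\nu_x,\quad g_x=jW_x.$$

Write $\lambda=-z^\alpha$ with $\operatorname{Re}z>0$. The Mittag-Leffler functions $u_0(x)=xE_{\alpha,2}(-\lambda x^\alpha)$ and $w_0(x)=x^\gamma E_{\alpha,\alpha}(-\lambda x^\alpha)$ have Laplace transforms $\zeta^{\alpha-2}/(\zeta^\alpha-z^\alpha)$ and $1/(\zeta^\alpha-z^\alpha)$. For $z>0$, invert these as the residue at $\zeta=z$ plus an integral along the negative axis, as in [3]. Continuing analytically in $z$ gives
$$u_0(x)=\frac{e^{zx}}{\alpha z}\hat U_x(z),\qquad w_0(x)=e^{zx}\hat g_x(z). \tag{3}$$
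Letting $x\to0$ shows that $\mu$ and $\nu$ are probability densities.

For $0=x_0<x_1<\dots<x_{n+1}=b$, write $d_i=x_{i+1}-x_i$. Define
$$U_b^q=\sum_{n\ge0}j^n\int_{0<x_1<\dots<x_n<b}q(x_1)\cdots q(x_n)\,U_{d_0}W_{d_1}\cdots W_{d_n}\,dx. \tag{4}$$
Define $W_b^q$ in the same way, with $W_{d_0}$ in place of $U_{d_0}$. The $n$-th integral has total variation at most $2^{n+1}\|q\|_1^n/n!$. Iterating $u=u_0+\int_0^xw_0(x-y)q(y)u(y)\,dy$ and using (3), we obtain
$$\alpha ze^{-z}\Delta_q(\lambda)=\hat U_1^q(z).$$
Put $\omega=\int_0^1q$. Separating the atoms at $0$ in the integrals of (4) defines functions $r_n=r_n(q)$ with
$$v_q:=U_1^q-U_1=e^{\omega j}-1+\sum_{n\ge1}j^nr_n. \tag{5}$$

**Lemma 1.** *On $(0,1)$ we have $\|r_n\|_p\le2^{n+1}\|q\|_p^n/(n-1)!$, also for complex $q$. The map $q\mapsto\tau^\gamma r_n$ takes bounded subsets of $X_p$ to precompact subsets of $X_p$.*

*Proof.* We have $r_n=\sum_S(-1)^{|S|}r_S$, summed over nonempty $S\subset\{0,\dots,n\}$. Here $r_S$ is the image of $q(x_1)\cdots q(x_n)\,dx$ under $\tau=\sum_{i\in S}\xi_id_i$, averaged over independent variables $\xi_i>1$ with densities $\mu$ (for $i=0$) and $\nu$ (for $i>0$).

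The full set $S$ contributes only for $\tau\ge1$. For any other $S$, there is an $l$ such that exactly one of $l-1,l$ lies in $S$. Then $|\partial\tau/\partial x_l|\ge1$. Integrating first in $x_l$ and applying Minkowski's inequality gives $\|r_S\|_p\le\|q\|_p\|q\|_1^{n-1}/(n-1)!$.

The same estimate shows that $r_S$ depends continuously on the densities in $L^1$, uniformly for bounded $q$. So to prove precompactness we may take the densities in $C_c^\infty(1,\infty)$. Then $(\tau r_S)'$ is a sum of terms of the same form, with one density $\varphi$ replaced by $(\xi\varphi)'$. Hence $r_S$ and $\tau r_S'$ are bounded in $L^p$, and $\tau^\gamma r_S$ lies in a compact set. ∎

### 2.2. The linear term

Put $Af=\int f(x)\mu_x\,dx$, $Bf=\int f(x)\nu_x\,dx$, and $Rf(x)=f(1-x)$. Then $r_1=-(A+BR)q$ on $(0,1)$. With $c_0=\alpha\kappa\Gamma(\gamma)$,
$$|\partial\mu-c_0\delta_1|+|\partial\nu|\le C\tau^{-1-\gamma}\chi_{(1,\infty)}. \tag{6}$$
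Near $\tau=1$, this holds because $\phi-\kappa\sigma^{\gamma-1}$ and $\sigma^2\phi$ vanish at $\sigma=0$ and have derivatives $O(\sigma^{2\gamma-1})$. For large $\tau$, split the integral defining $J^{1-\gamma}$ at $\tau/2$. Then use that both densities are integrable and $O(\tau^{-1})$, with derivatives $O(\tau^{-2})$.

By a *Hardy operator* we mean an operator $Mf(\tau)=\int_0^1\psi(\theta)f(\theta\tau)\,d\theta$ with $\psi$ bounded. It satisfies $|Mf(\tau)|\le C\tau^{-1/p}\|f\|_p$. Its $L^p$-norm is at most $\int|\psi|\theta^{-1/p}d\theta$, so it is a norm limit of such operators with $\psi\in C_c^\infty(0,1)$. By (6) and scaling,
$$\tau^\gamma\partial A=c_0I+M_1,\qquad \tau^\gamma\partial B=M_2, \tag{7}$$
where $M_1,M_2$ are Hardy operators.

Let $Y_p=\tau^{-\gamma}X_p$, with norm $\|\tau^\gamma h\|_p$. On $(0,1)$, formula (5) becomes the **main equation**
$$v_q=e^{\omega j}-1+j^2\Phi(q),\qquad \Phi(q)=\mathcal D^0q+\sum_{n\ge2}j^{n-2}r_n,\qquad \mathcal D^0=-\partial(A+BR). \tag{8}$$
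Convolution with $j$ is compact from $L^p(0,1)$ to $X_p$. By Lemma 1, therefore, $\Phi:X_p\to Y_p$ is entire and $\Phi-\mathcal D^0$ is a compact map. In particular, $\Phi'(q)-\mathcal D^0$ is compact.

Define $\Lambda h=\alpha(J^{1-\gamma}j^2h)(1)=\frac1{\alpha\Gamma(\alpha)}\int_0^1(1-\tau)^\gamma h\,d\tau$.

**Proposition 2.** *Two potentials are isospectral if and only if they have the same $\omega$ and the same $\Phi$. Moreover,*
$$(J^{1-\gamma}v_q)(1)=0. \tag{9}$$
*Consequently, $\Lambda\Phi(q)=-\omega+O(\omega^2)$ is a function of $\omega$ alone.*

*Proof.* We have $|\Delta_q(\lambda)|\le\Delta_{|q|}(-|\lambda|)\le Ce^{|\lambda|^{1/\alpha}}$, so $\Delta_q$ has order less than $1$. Also $\hat U_1^q(z)\to1$ as $z\to+\infty$. By Hadamard's theorem, the spectrum determines $\Delta_q$ and hence $v_q$. Conversely,
$$\Delta_q(\lambda)=u_0(1)+\int_0^1v_q(\tau)u_0(1-\tau)\,d\tau. \tag{10}$$
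Indeed, by (3) the difference of the two sides is $O(1/|z|)$ for $\operatorname{Re}z\ge1$, so (PL) applies.

Thus the spectrum is equivalent to $v_q|_{(0,1)}$. Since $p\gamma>1$, the sum in (5) is bounded on $(0,1)$, and $v_q/j\to\omega$ as $\tau\to0$. With (8), this proves the first assertion.

Multiply (10) by $\alpha ze^{-z}$ and invert the Laplace transform. For $\sigma>0$ this gives
$$v_q(1+\sigma)=-\int_0^1\phi\Big(\frac{\sigma}{1-\tau}\Big)\frac{v_q(\tau)}{1-\tau}\,d\tau.$$
By dominated convergence, $\sigma^{1-\gamma}v_q(1+\sigma)\to-\kappa\int_0^1(1-\tau)^{-\gamma}v_q\,d\tau$ as $\sigma\to0$. On the other hand, $v_q$ is the convolution of $j$ with a locally finite measure having no atom at $1$. Hence $\int_1^{1+\varepsilon}|v_q|=o(\varepsilon^\gamma)$, and the limit is zero. ∎

Let $\Pi$ project $Y_p$ onto $\ker\Lambda$ along $\tau^{-\gamma}$. By Proposition 2, the isospectral classes are exactly the fibres of
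$$\Psi=(\omega,\Pi\Phi):X_p\to\mathbb R\times\ker\Lambda.$$

## 3. Proof of Theorem 2

Put $m_\alpha^*(s)=\int_0^1\theta^{s+1}\rho(1-\theta)\,d\theta$. For $\operatorname{Re}s>\gamma-1$, formula (7) gives
$$(c_0I+M_1)\tau^s=\frac{\alpha\Gamma(s+1)}{\Gamma(s+1-\gamma)}m_\alpha(s)\tau^s,\qquad M_2\tau^s=\frac{\alpha\Gamma(s+1)}{\Gamma(s+1-\gamma)}m_\alpha^*(s)\tau^s. \tag{11}$$
In $\operatorname{Re}s\ge-1/p$, the gamma factor has no zeros or poles, and the first multiplier tends to $c_0$ at infinity. So $m_\alpha$ has finitely many zeros there. It follows that all large finite $p$ are admissible. If $\infty$ is admissible, then $N_p=N_\infty$ for large $p$.

**Lemma 3.** *The operator $\tau^\gamma\mathcal D^0$ is bijective on the polynomials of degree at most $n$, for every $n$. For admissible $p$, the operator $\mathcal D^0:X_p\to Y_p$ is surjective and its kernel has dimension $N_p(\alpha)$.*

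*Proof.* By (11), the action on polynomials is triangular. Its diagonal entries are nonzero multiples of $m_\alpha(n)+(-1)^nm_\alpha^*(n)$. These numbers are positive, because
$$m_\alpha(n)-m_\alpha^*(n)=\int_{1/2}^1\big(\theta^{n+1}-(1-\theta)^{n+1}\big)\big(\rho(\theta)-\rho(1-\theta)\big)\,d\theta>0.$$

The substitution $f\mapsto e^{-t/p}f(e^{-t})$ turns $\mathcal A=c_0I+M_1$ into an operator covered by (K). Its symbol is the first multiplier in (11) at $s=z-1/p$. So $\mathcal A$ is Fredholm of index $N_p(\alpha)$.

Let $\chi$ be continuous, equal to $1$ near $0$, and supported in $[0,1/2)$. For every Hardy operator $M$, both $(1-\chi)M$ and $M(1-\chi)$ are compact, as one sees by taking $\psi\in C_c^\infty(0,1)$. Modulo compact operators, $\chi$ therefore commutes with $\mathcal A$, and $M_2=\chi M_2\chi$. Since $\chi R\chi=0$, we get $(\mathcal A^{-1}M_2R)^2=0$ in the Calkin algebra.

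Thus $\mathcal A+tM_2R$ is Fredholm for every $t$, and $\mathcal D^0$ has index $N_p(\alpha)$. The range of $\tau^\gamma\mathcal D^0$ is closed and contains all polynomials, so it is $X_p$. ∎

**Part (a).** Since $\Lambda\mathcal D^0f=-\int f$, the derivative $\Psi'(0)$ is $\mathcal D^0$ followed by an isomorphism. So every $\Psi'(q)$ is Fredholm of index $N_p(\alpha)$, and $\Psi'(0)$ has a right inverse. Compose $\Psi'(tq)$ with this right inverse and apply the analytic Fredholm theorem. It follows that $\Psi'(tq)$ is onto for all $t$ outside a discrete set. Hence $\Omega=\{q:\Psi'(q)\text{ is onto}\}$ is open and dense. The implicit function theorem finishes the proof.

**Part (b).** Let $d(\sigma)$ be the denominator of $\phi$. For $\alpha\le3/2$ we have $\cos\pi\gamma\ge0$. Hence $\sigma d'/d$ is positive, and it is at least $\alpha$ when $\sigma\ge1$. Considering $\sigma\le1$ and $\sigma\ge1$ separately gives
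$$\sigma\frac{d}{d\sigma}\log\big((1+\sigma)\phi\big)=\alpha-2+\frac\sigma{1+\sigma}-\frac{\sigma d'}d<0.$$
Thus $\theta\rho(\theta)$ is strictly increasing. For $\operatorname{Re}s>-1$, integration by parts gives
$$(s+1)m_\alpha(s)=\int_0^1(1-\theta^{s+1})\,(\theta\rho)'\,d\theta,$$
which has positive real part.

**Part (c).** Let $\varepsilon=2-\alpha\to0$. From (2), $\rho\le C\varepsilon(1-\theta)^{-\varepsilon}(\theta-\frac12)^{-2}$ on $(0,1)$, and $\rho\ge c\varepsilon$ on $[\frac34,1)$.

Define $T$ by $\int_{3/4}^1(2\theta)^T\rho\,d\theta=\frac12$. The upper bound gives $T\to\infty$. The lower bound gives $\varepsilon(2r)^T=O(1)$ for every $r<1$, and hence $\varepsilon T^4(2r)^T\to0$ for every $r<1$.

The $\rho$-mass outside $I_T=\{|\theta-\frac12|\le T^{-2}\}$ is $O(\varepsilon T^4)\to0$, and $(2\theta)^T\to1$ uniformly on $I_T$. The mass of $(2\theta)^T\rho$ on $[0,r]\setminus I_T$ tends to zero for each $r<1$. Therefore $(2\theta)^T\rho\,d\theta\to\delta_{1/2}+\frac12\delta_1$ weakly. Consequently,
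$$2^Tm_\alpha(T-1+\zeta)\to2^{-\zeta}+\tfrac12$$
locally uniformly in $\operatorname{Re}\zeta>0$. The limit vanishes at $\zeta=1+(2l+1)\pi i/\log2$ for every $l\in\mathbb Z$. Hurwitz's theorem gives the claim. ∎

## 4. Proof of Theorem 3

We have $(Mf)^{(k)}(\tau)=\int\psi(\theta)\theta^kf^{(k)}(\theta\tau)\,d\theta$. For large $k$, a Neumann series therefore inverts $\tau^\gamma\mathcal D^0$ on $C^k$ modulo polynomials of degree less than $k$. By Lemma 3, $\tau^\gamma\mathcal D^0$ is invertible on $C^k[0,1]$.

For a proper subset $S$ as in Lemma 1, and $\tau<1$, substitute
$$d_i=\tau b_i/\xi_i\ \ (i\in S),\qquad d_i=(1-\tau\beta)b_i'\ \ (i\notin S),\qquad \beta=\sum_{i\in S}b_i/\xi_i\le1.$$
Here $b,b'$ range over unit simplices. Writing $\mathbb E$ for the average over the $\xi_i$, we get
$$r_S(\tau)=\mathbb E\iint\tau^{|S|-1}(1-\tau\beta)^{n-|S|}\prod_{i\in S}\xi_i^{-1}\prod_{l=1}^nq(x_l(\tau))\,db\,db'.$$
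Each $x_l$ is an affine map of $[0,1]$ into itself. Thus $\|r_n\|_{C^k}\le C_k^n\|q\|_{C^k}^n$, also for complex $q$. Rescaling the integral that defines $j^{n-2}r_n$ gives
$$\tau^\gamma\Phi(q)=\tau^\gamma\mathcal D^0q+\sum_{n\ge2}\tau^{(n-1)\gamma}s_n(q),\qquad \|s_n(q)\|_{C^k}\le C_k^n\|q\|_{C^k}^n. \tag{12}$$

**Part (a).** Let $\mathcal X$ be the direct sum of $C^k$ and the span of the finitely many powers $\tau^{l\gamma+i}$, $l,i\ge0$, with non-integer exponent below $k$. By Taylor's formula, multiplication by $\tau^{l\gamma}$ maps $C^k$ into $\mathcal X$ with norm $O(l^k)$. So $\tau^\gamma\Phi:C^k\to\mathcal X$ is analytic near $0$. Its derivative at $0$ is bounded below, so it is injective near $0$.

**Part (b).** Let $q,\tilde q$ be analytic and isospectral. By (7), $F=\tau^\gamma\mathcal D^0(q-\tilde q)$ is analytic on $[0,1]$. By Lemma 1, the terms with $n>n_0$ in (12) sum to $O(\tau^{n_0\gamma})$. Since $\Phi(q)=\Phi(\tilde q)$, the function $F$ has an asymptotic expansion at $0$ containing only powers $\tau^{l\gamma+i}$ with $l\ge1$. None of these exponents is an integer. So the Taylor series of $F$ vanishes, $F=0$, and $q=\tilde q$. ∎

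## 5. Proof of Theorem 1

If $N_p(\alpha)>0$, Theorem 2(a) applies. Assume from now on that $N_p(\alpha)=0$. We take $p<\infty$ until the last paragraph.

Here is the idea. On a long interval, place a well near each end, each carrying a real eigenvalue. The spectrum does not record which eigenvalue belongs to which well. We prove that $\Psi$ changes orientation when the two eigenvalues pass each other.

By scaling, everything above holds on $(0,L)$, with $Rf(x)=f(L-x)$ and with $L$ in place of $1$ in $\Lambda$. Put $Y=\tau^{-\gamma}L^p(\mathbb R_+)$ and $Y_L=\tau^{-\gamma}L^p(0,L)$. Hardy operators commute with dilations. So by Lemma 3, $\mathcal D^0:L^p(0,L)\to Y_L$ is invertible, with bounds independent of $L$.

### 5.1. Positivity

For $0<t<a+b$ put $G_{a,b}(t)=(jW_aW_b)(a+b-t)$, and extend by zero.

**Lemma 4.** *The function $g_b$ is continuous on $(0,\infty)$, satisfies $0\le g_b\le j$, and is $O(\tau^{-1-\alpha})$ at infinity. The function $G_{a,b}$ is nonnegative, depends continuously in $L^1$ on $(a,b)\in[0,\infty)^2$, and satisfies*
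$$\int G_{a,b}(t)\,t^\gamma\,dt=(ab)^\gamma/\Gamma(\alpha). \tag{13}$$

*Proof.* For $0<x<1$ let $H(x)=\int_0^\infty(x-(1-x)\sigma)_+^{\gamma-1}\sigma^2\phi(\sigma)\,d\sigma$.

Apply the residue theorem to $\alpha(x+(1-x)\zeta)^{\gamma-1}/(\zeta^\alpha-1)$ in the plane cut along $(-\infty,0]$. This function is $O(|\zeta|^{-2})$, and its only pole is $\zeta=1$, with residue $1$. The part $|\zeta|<x/(1-x)$ of the cut gives $H(x)$. The rest gives $H(1-x)$ after the substitution $\sigma\mapsto1/\sigma$. Hence $H(x)+H(1-x)=1$.

Substituting $\sigma=\eta/(1-\eta)$ gives
$$H(x)=\kappa\int_0^x(x-\eta)^{\gamma-1}\frac{(1+\sigma)^\alpha}{\sigma^\alpha+\sigma^{-\alpha}+2\cos\pi\gamma}\,d\eta.$$
The fraction is positive and increasing for $\eta<\frac12$. So $H$ is continuous and increasing on $(0,\frac12]$, and by symmetry on $(0,1)$. Also $H(x)=O(x^{\alpha+\gamma})$. Extend $H$ by $0$ on the left and by $1$ on the right.

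By definition, $(j\nu_b)(\tau)=j(\tau)H(1-b/\tau)$. Hence $g_b(\tau)=j(\tau)H(b/\tau)$. For $\tau<a+b$ we get
$$(jW_aW_b)(\tau)=j(\tau)\big[H(a/\tau)-H(1-b/\tau)\big]\ge0.$$
This proves everything except (13). As in (10), formula (3) and (PL) give $w_0(a)w_0(b)=\int G_{a,b}(t)w_0(t)\,dt$. Setting $\lambda=0$ gives (13). ∎

In particular, $|W_{d_0}g_{d_1}|\le2j$. Summing the series (4) gives
$$|W_y^Q-1|\le Cj\quad\text{on }[0,y), \tag{14}$$
uniformly for bounded $y$ and bounded $\|Q\|_1$.

### 5.2. Convolutions on $Y$

Let $\mathfrak B$ consist of those $V\in L^1(\mathbb R_+)$ for which $\tau V$ is continuous and vanishes at $0$ and $\infty$. Give it the norm $\|V\|_1+\|\tau V\|_\infty$. It is a Banach algebra, because $\tau(V_1V_2)=(\tau V_1)V_2+V_1(\tau V_2)$. The space $C_c^\infty(0,\infty)$ is dense in it. By scaling, $\|\nu_x\|_{\mathfrak B}=C$ and $\|g_x\|_{\mathfrak B}=Cx^\gamma$.

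Since $\gamma+1/p<1$, Minkowski's inequality gives $\|jh\|_p\le C\|h\|_Y$. Also,
$$\tau^\gamma|Vh|\le|V|\,|\tau^\gamma h|+|\tau^\gamma V|\,|h|.$$
So convolution with $V\in\mathfrak B$ has norm at most $C\|V\|_{\mathfrak B}$ on $Y$.

The density $\mu$ has mass $1$ and decays like $\tau^{-\alpha-2}$. Hence $|jU_1|(\tau)\le C(1+\tau)^{-1}\big(\tau^{\gamma-1}+(\tau-1)_+^{\gamma-1}\big)$. By the same argument and scaling, $jU_x$ has norm $O(x^\gamma)$ both in $L^1$ and as a convolution operator on $Y$. Its integral is zero, by (3) as $z\to0$.

**Lemma 5.** *Let $V\in\mathfrak B$, let $M$ be a Hardy operator, and put $S_yf=f(\cdot+y)$. On $L^p(\mathbb R_+)$:*

1. *$\tau^\gamma V\tau^{-\gamma}-V$ is compact;*
2. *$VM\chi_{[0,T]}$ is compact, and $VM$ is compact if $\int V=0$;*
3. *$\|M(S_y-I)\chi_{[T,\infty)}\|\to0$ as $T\to\infty$, uniformly for bounded $y\ge0$.*

*Proof.* By density, assume $V\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty(0,1)$. On functions supported in $[0,T]$, the operators in 1 and 2 are smoothing and have outputs in a fixed bounded interval. So they are compact there.

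On functions supported in $[T,\infty)$, the operator in 1 has norm $O(1/T)$. So do $f\mapsto(Mf)'$ and $f\mapsto M(f')$, by integration by parts. If $\int V=0$, then $V$ is the derivative of a test function, which gives 2. Part 3 follows from $(S_y-I)f=\big(\int_0^yS_\eta f\,d\eta\big)'$. ∎

### 5.3. The limit $L\to\infty$

Fix $Q_1,Q_2\in C_c(0,T_0)$ and put $q=Q_1+RQ_2$ on $(0,L)$. Define
$$P_1(dx)=Q_1(x)\,jU_x^{Q_1}dx,\qquad P_2(dy)=1\cdot\delta_0(dy)+Q_2(y)\,jW_y^{Q_2}dy,$$
$$a_1=1+\int P_1(dx),\qquad a_2=\int P_2(dy).$$
Grouping the points in (4) by the well in which they lie gives
$$U_L^q=\int P_2(dy)\,U_{L-y}+\iint P_1(dx)P_2(dy)\,W_{L-x-y}. \tag{15}$$

By §5.2, $jU_x^{Q_1}$ and $jW_y^{Q_2}$ are uniformly bounded in $L^1$ and as operators on $Y$, for bounded $x,y$. Moreover, $a_i-1\in\mathfrak B$. For $a_2$ this follows directly from the series. For $a_1$, integrate first in $d_0$, with the other gaps fixed. For bounded $F$ supported in $[0,T_0]$, the function $\int F(x)jU_x\,dx=j\int F-jAF$ has $\mathfrak B$-norm at most $C\|F\|_\infty$. Note also that $\int(a_1-1)=0$.

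Let a dot denote the derivative with respect to the potential. For compactly supported $f\in L^p(\mathbb R_+)$, define
$$E_if=\partial^2\Big(\dot a_i[f]-ja_i\int f\Big)\quad(i=1,2),\qquad E_3f=\dot\Xi[f],$$
where
$$\Xi(Q_2)(t)=Q_2(t)+\int_t^\infty Q_2(y)\,(W_y^{Q_2}-1)(y-t)\,dy.$$
On $(0,L)$, define
$$\mathcal D_Lf=\partial^2\Big(\dot U_L^q[f]-ja_1a_2\int f\Big).$$

Suppose the wells are supported in $[0,T]$. On $[0,L'-T)$, the measures $a_1,a_2$ coincide with $U_{L'}^{Q_1}$ and $U_{L'}^{Q_2(L'-\cdot)}$. Since $L'$ is arbitrary, (5) and (8) apply to $a_1,a_2$ on every bounded interval. It follows that $\mathcal D_L:L^p(0,L)\to Y_L$ differs from $\Phi'(q)$ by an operator of rank at most one that vanishes when $\int f=0$. So $\mathcal D_L$ has index zero. By (9),
$$\Lambda\mathcal D_Lf=-(a_1a_2)([0,L])\int f. \tag{16}$$

Let $f_L\in L^p(0,L)$ be a bounded sequence with $L\to\infty$. We say it has *end limits* $(f_1,f_2)$ if $f_L\rightharpoonup f_1$ and $Rf_L\rightharpoonup f_2$ weakly in $L^p(\mathbb R_+)$, after extension by zero. Call the sequence *null* if both end limits vanish.

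**Proposition 6.** *(a) The norms $\|\mathcal D_L\|$ are bounded for large $L$. The operators $E_1,E_2:L^p(\mathbb R_+)\to Y$ and $E_3:L^p(\mathbb R_+)\to L^p(\mathbb R_+)$ extend boundedly, and $E_1+\partial A$ is compact. The bounds are uniform over complex multiples $\beta Q_1$ with $\beta$ bounded.*

*(b) If $f_L$ has end limits $(f_1,f_2)$, then $\tau^\gamma\mathcal D_Lf_L$ has end limits*
$$\big(\tau^\gamma(a_2E_1f_1+a_1E_2f_2),\ -c_0E_3f_2\big).$$

*(c) Suppose $\hat a_2\ne0$ on $i\mathbb R$. If $f_L$ is null and $\|\mathcal D_Lf_L\|\to0$, then $\|f_L\|_p\to0$.*

*Proof.* Let $T\ge2T_0+1$.

*Step 1: $E_1+\partial A$, $E_2+\partial B$ and $E_3-I$ are compact on $L^p(0,T)$.* On bounded $\tau$-intervals, the first two claims follow from the compactness statement after (8).

To control large $\tau$, let $a_1^{\ge2}$ denote the terms of $a_1$ of degree at least two in the potential. Then
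$$E_1f+\partial Af=\partial^2\dot a_1^{\ge2}[f]-\partial(a_1-1)\int f.$$
Both terms are absolutely convergent superpositions of products $U_xV$, with $x\le T$ and $V\in\mathbb C1+\mathfrak B$. Splitting $U_x$ at $2T$ shows that they are $O(\|f\|_p/\tau)$ for $\tau>4T$. Since $\tau^{\gamma-1}\in L^p(1,\infty)$, the tails are uniformly small in $Y$. The argument for $E_2$ is the same.

By (14) and $p\gamma>1$, the map $Q\mapsto\Xi(Q)-Q$ takes balls in complex $L^p(0,T)$ to bounded subsets of $L^\infty(0,T)$. By Cauchy's estimates, $E_3-I$ is bounded from $L^p(0,T)$ to $L^\infty(0,T)$. It is therefore a Hille–Tamarkin operator, and compact on $L^p(0,T)$.

*Step 2: perturbations near the ends.* For $f=f_1+Rf_2$ with $f_i\in L^p(0,T)$, we claim that in $Y_L$
$$\mathcal D_Lf=a_2E_1f_1+a_1E_2f_2-c_0\tau^{-\gamma}RE_3f_2+O_T(L^{-1})\|f\|_p. \tag{17}$$
For $L>2T$, formula (15) holds for all complex $Q_i\in L^p(0,T)$. It can be written as
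$$U_L^q=a_1a_2-\int P_2(dy)\mu_{L-y}-\iint P_1(dx)P_2(dy)\nu_{L-x-y}.$$
The product $a_1a_2$ gives the first two terms of (17) exactly. The other two terms are supported in $\tau\ge L-2T$, and $\mu_L$ vanishes on $(0,L)$.

Apply $\partial^2$ to these two terms. One $\partial$ cancels the factor $j$ in $P_2$ or in $P_1$, respectively. The other acts on $\mu$ or $\nu$. By (6),
$$\partial\mu_b=c_0b^{-\gamma}\delta_b+O(b^{-1-\gamma}),\qquad \partial\nu_b=O(b^{-1-\gamma}).$$
With (14), the result is $-c_0\tau^{-\gamma}R\,\Xi(Q_2)+O_T(L^{-1})$ in $Y_L$, uniformly for $Q_i$ in bounded sets. Cauchy's estimates now give (17).

*Step 3: perturbations far from the ends.* We claim that
$$\sup_{L>2T}\big\|(\mathcal D_L-a_2\mathcal D^0)\chi_{[T,L-T]}\big\|\to0\qquad(T\to\infty). \tag{18}$$
Let $f$ be supported in $[T,L-T]$. To compute $\dot U_L^q[f]$, replace $U_{L-y}$ and $W_{L-x-y}$ in (15) by
$$j\int f(x')U_{x'}W_{L-y-x'}\,dx'\qquad\text{and}\qquad j\int f(x')W_{x'-x}W_{L-y-x'}\,dx'.$$
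Expanding the products gives
$$\mathcal D_Lf=-\int P_2(dy)\,\partial(Af+BS_yRf)-\iint P_1(dx)P_2(dy)\,\partial B(S_xf+S_yRf)+\mathcal Cf.$$
The remainder $\mathcal Cf$ contains the products $(\partial\mu_{x'})\nu_{L-y-x'}$ and $(\partial\nu_{x'-x})\nu_{L-y-x'}$. These are supported in $\tau\ge L-2T_0$.

In each product, the first factor has total variation $O(x'^{-\gamma})$. The second is $O((L-x')^{-1-\alpha})$ on the range that matters for $\tau<L$. Since $L/x'\le2(L-x')$,
$$\|\mathcal Cf\|_{Y_L}\le C\int|f(x')|(L-x')^{-2}dx'\le C\|f\|_p/T.$$
By Lemma 5(3), we may replace $S_x,S_y$ by $I$ with an error tending to zero. What remains is
$$a_2\mathcal D^0f-a_2(a_1-1)\partial B(f+Rf).$$
The operator $(a_1-1)\partial B$ is compact by Lemma 5(1) and 5(2). Both $f$ and $Rf$ are supported in $[T,\infty)$, so the last term is $o(1)\|f\|_p$. This proves (18).

*Step 4: conclusion.* Steps 1–3 bound $\|\mathcal D_L\|$. Letting $L\to\infty$ in (17), with $Q_2=0$ or with $Q_1=0$, bounds the $E_i$ independently of $T$. With $Q_2=0$, (18) gives $\|(E_1+\partial A)\chi_{[T,\infty)}\|\to0$. Together with Step 1, this proves (a).

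Now let $f_L$ be null. Split it into its part on $[T,L-T]$ and the rest. Apply (18) to the first part. For the rest, subtract from (17) the same formula for $Q_1=Q_2=0$, convolved with $a_2$. The difference consists of the $O_T(L^{-1})$ error and terms involving
$$E_1+\partial A,\qquad E_2+\partial B,\qquad E_3-I,\qquad (a_2-a_1)\partial B,\qquad (a_2-1)\tau^{-\gamma}R.$$
These terms tend to zero on weakly null sequences in $L^p(0,T)$. For the first four, use Step 1 and Lemma 5. For the last, use Lemma 5(1) and the compactness of an $L^1$ convolution on functions supported in an interval of fixed length. Hence $\|\mathcal D_Lf_L-a_2\mathcal D^0f_L\|\to0$.

The sequence $h_L=\tau^\gamma\mathcal D^0f_L=-(c_0I+M_1+M_2R)f_L$ is null. At the left end this follows from weak continuity, and at the right end from $|Mf(\tau)|\le C\tau^{-1/p}\|f\|_p$. By Lemma 5(1),
$$\tau^\gamma\mathcal D_Lf_L=a_2h_L+o(1)\quad\text{in }L^p(0,L). \tag{19}$$
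This proves (b) for null sequences. For $f_L=f_1+Rf_2$ with compactly supported $f_i$, (b) follows from (17). Linearity, density and (a) give the general case.

For (c), extend $h_L$ by zero to $\mathbb R$. By (19), $a_2h_L\to0$ in $L^p(0,L)$. On $(L,\infty)$, the function $a_2h_L$ is a translate of the image of $Rh_L$ under the Hankel operator with integrable kernel $a_2-1$. That operator is compact, so $a_2h_L\to0$ in $L^p(\mathbb R)$. By Wiener's lemma, convolution with $a_2$ is invertible on $L^p(\mathbb R)$. Thus $h_L\to0$, and the uniform invertibility of $\mathcal D^0$ gives $f_L\to0$. ∎

### 5.4. Choice of the wells

Let $\eta_\varepsilon\ge0$ be smooth, with integral $1$ and support in $(1-\varepsilon,1)$.

**Lemma 7.** *There are a real $Q_2\in C_c(0,1)$, a number $z_0>0$ and a real $f_*\in L^p(\mathbb R_+)$ such that:*

- *$z_0$ is the only zero of $\hat a_2$ in $\operatorname{Re}z\ge0$;*
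- *$\ker E_3$ is spanned by $f_*$;*
- *$\widehat{E_2f_*}(z_0)>0$.*

*Proof.* We take $Q_2=-c\eta_\varepsilon$ and first study the limit $\varepsilon\to0$. Any term of the series with two or more points in $\operatorname{supp}\eta_\varepsilon$ contains a factor $g_d$ with $d\le\varepsilon$. That factor has $L^1$-norm $O(\varepsilon^\gamma)$. This gives three limits.

First, $a_2\to1-cg_1$ in total variation.

Second, $E_3f=f+\int K_\varepsilon(\cdot,y)f(y)\,dy$, where $\|K_\varepsilon(\cdot,y)\|_1\le C(1+y)^\gamma$. By Lemma 4,
$$K_\varepsilon(\cdot,y)\to-c\,G_{\min(y,1),|y-1|}$$
in $L^1$, uniformly for bounded $y$.

Third, for $z>0$ the derivative of $\hat a_2(z)$ in the direction $f$ is $\int f\Theta_\varepsilon$. Here $\Theta_\varepsilon$ converges boundedly, and locally uniformly in $z$, to
$$\Theta(y)=\hat g_y(1-c\hat g_{1-y})\quad(y<1),\qquad \Theta(y)=\hat g_y-c\hat g_1\hat g_{y-1}\quad(y>1).$$

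*Choice of $c$.* We have $g_1\ge0$ and $\hat g_1(z)=e^{-z}E_{\alpha,\alpha}(z^\alpha)$. So in $\operatorname{Re}z\ge0$, we have $|\hat g_1(z)|<\hat g_1(0)=1/\Gamma(\alpha)$ for $z\ne0$, and $\hat g_1\to0$ at infinity. Also $\hat g_1'(z)\to-1/\Gamma(\alpha)$ as $z\to0$, so $\hat g_1$ is injective on a small half-disc. For $c$ slightly above $\Gamma(\alpha)$, therefore, $1-c\hat g_1$ has exactly one zero $z_*$ in $\operatorname{Re}z\ge0$. This zero is simple and positive.

Put $\mathcal Gf=\int_0^1G_{y,1-y}f(y)\,dy$. By Lemma 4, this operator is positive and compact on $L^1(0,1)$. By (13), for $f\ne0$,
$$\Gamma(\alpha)\int_0^1|\mathcal Gf|\,t^\gamma dt\le\int_0^1|f|\,y^\gamma(1-y)^\gamma dy<\int_0^1|f|\,y^\gamma dy.$$
So $\Gamma(\alpha)\mathcal G$ has no eigenvalue of modulus at least $1$, and its spectral radius is less than $1$. Fix $c$ so close to $\Gamma(\alpha)$ that the same holds for $c\mathcal G$. Then $(I-c\mathcal G)^{-1}$ is positive.

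Define $f_0(y)=e^{-z_*y}$ for $y>1$, and on $(0,1)$ put
$$f_0=(I-c\mathcal G)^{-1}\,c\int_1^\infty G_{1,y-1}e^{-z_*y}dy\ge0.$$
The number $\hat g_y(z_*)=\hat j(z_*)(1-\hat\nu(yz_*))$ increases strictly with $y$, and $c\hat g_1(z_*)=1$. So $\Theta>0$ at $z=z_*$, and $\int f_0\Theta>0$.

*Small $\varepsilon$.* By Rouché's theorem, $\hat a_2$ has a single zero $z_0$ in $\operatorname{Re}z\ge0$. It is simple and real, and $z_0\to z_*$.

Since $W_y^{Q_2}=a_2$ on $[0,y-1)$, we have $E_3f(t)=\int f(t+\tau)\,a_2(d\tau)$ for $t>1$. By (K), this vanishes exactly when $f$ is a multiple of $e^{-z_0y}$ on $(1,\infty)$.

The restriction of $E_3$ to functions supported in $(0,1)$ converges in norm to $I-c\mathcal G$ on $L^1(0,1)$. So it is invertible there. It is then injective on $L^p(0,1)$, and hence invertible on $L^p(0,1)$ by Step 1 above.

Thus $\ker E_3$ is spanned by a function $f_*$ equal to $e^{-z_0y}$ for $y>1$, and $f_*\to f_0$ in $L^1$. Since $\hat a_2(z_0)=0$,
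$$\widehat{E_2f_*}(z_0)=\hat j(z_0)^{-2}\int f_*\Theta_\varepsilon,$$
which is positive for small $\varepsilon$. ∎

**Lemma 8.** *Given $z_0>0$, there are a real $Q\in C_c(0,\infty)$ and $\beta_0\in\mathbb R$ with the following properties for $Q_1=\beta Q$. The operator $E_1$ is injective at $\beta=\beta_0$, and $\beta\mapsto\hat a_1(z_0)$ has a simple zero at $\beta_0$.*

*Proof.* Start with $Q=-\eta_\varepsilon$. As $\varepsilon\to0$, we have $\hat a_1(z)\to1-\beta\hat j(z)\hat U_1(z)$, locally uniformly for $\beta\in\mathbb C$ and $\operatorname{Re}z>0$. The function $\hat j\hat U_1$ is positive and nonconstant for $z>0$. So for a fixed small $\varepsilon$, the equation $\hat a_1(z)=0$ has a nonconstant continuous branch $\beta(z)$ of simple real roots on an interval of positive $z$.

At $\beta=0$ we have $E_1=-\partial A$. This is invertible from $L^p(\mathbb R_+)$ to $Y$, by admissibility of $p$ and Wiener's lemma in the variable $\log\tau$. By Proposition 6(a) and the analytic Fredholm theorem, $E_1$ is invertible for all $\beta$ outside a discrete set. Choose $z_1$ such that $\beta_0=\beta(z_1)$ avoids this set.

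Finally, replace $Q(x)$ by $r^\alpha Q(rx)$ with $r=z_0/z_1$. This replaces $\hat a_1(z)$ by $\hat a_1(z/r)$ and conjugates $\tau^\gamma E_1$ by a dilation. ∎

### 5.5. The fold

**Lemma 9.** *Let $\Psi:X\to Z$ be a $C^1$ map of real Banach spaces, and let $e\in Z$ and $\ell\in X^*$. Suppose that*
$$(f,b)\mapsto(\Psi'(q)f+be,\ \ell f)$$
*is invertible for all $q$ on a path. Let $b(q)$ be the second component of the preimage of $(0,1)$. If $b$ takes both signs on the path, then $\Psi$ is not injective.*

*Proof.* Write $Z=Z_1\oplus\mathbb Re$ and $\Psi=\Psi_1+Fe$. Near each point of the path, $(y,t)=(\Psi_1,\ell)$ are local coordinates. In these coordinates $\partial F/\partial t=-b$.

Suppose $\Psi$ is injective. Then in each coordinate box, $t\mapsto F(y,t)$ is strictly monotone. The direction of monotonicity does not depend on $y$, by continuity, and it agrees on overlapping boxes. So it is constant along the path, and $b$ cannot take both signs. ∎

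Take the wells from Lemmas 7 and 8. Choose real $\ell\in L^p(\mathbb R_+)^*$ and $e\in C_c(0,\infty)$ with $\ell f_*=1$ and $\hat e(z_0)=1$.

On $(0,L)$ put $e_L=\Pi e=e-\epsilon_L\tau^{-\gamma}$. Since $\Lambda e=O(L^\gamma)$ and $\Lambda\tau^{-\gamma}$ is a positive multiple of $L$, we have $\epsilon_L=O(L^{\gamma-1})$. Hence $\|e_L-e\|_{Y_L}=O(L^{\gamma-1+1/p})\to0$.

Consider the index-zero operators
$$\mathcal T_L(\beta)(f,b)=(\mathcal D_Lf+be_L,\ \ell Rf).$$
Fix $\beta$. Suppose $(f_L,b_L)$ is bounded and $\mathcal T_L(\beta)(f_L,b_L)-(0,t)\to0$ in norm. Along a subsequence, $f_L$ has end limits $(f_1,f_2)$ and $b_L\to b$. By Proposition 6(b),
$$a_2E_1f_1+a_1E_2f_2+be=0,\qquad E_3f_2=0,\qquad \ell f_2=t.$$
Hence $f_2=tf_*$. Taking the Laplace transform of the first equation at $z_0$ gives
$$b=-t\,\hat a_1(z_0)\,\widehat{E_2f_*}(z_0). \tag{20}$$

**Invertibility.** Take $\beta=\beta_0$ and $t=0$. Then $f_2=0$, $b=0$ and $a_2E_1f_1=0$. Laplace transformation gives $E_1f_1=0$, so $f_1=0$. By Proposition 6(c), $\|f_L\|_p\to0$.

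It follows that $\mathcal T_L(\beta_0)$ is bounded below, and hence invertible, uniformly for large $L$. By Proposition 6(a) and Cauchy's estimates, $\mathcal T_L$ is locally Lipschitz in $\beta$, uniformly in $L$. So there is $\delta>0$ such that $\mathcal T_L(\beta)$ is uniformly invertible for $|\beta-\beta_0|\le\delta$ and large $L$. Shrink $\delta$ so that $\hat a_1(z_0)$ has opposite signs at $\beta_0\pm\delta$.

**Change of sign.** Let $(f_L,b_L)=\mathcal T_L(\beta)^{-1}(0,1)$. By (20) with $t=1$, the numbers $b_L(\beta_0\pm\delta)$ have opposite signs for large $L$. Also $(a_1a_2)([0,L])\to\hat a_2(0)\ne0$. So (16) and $\Lambda e_L=0$ give $\int f_L=0$ at these two values of $\beta$. Fix such an $L$.

Apply Lemma 9 to $\Psi$ on $L^p(0,L)$, with the vector $(0,e_L)$, the functional $\ell R$, and the path $q=\beta Q+RQ_2$, $|\beta-\beta_0|\le\delta$. The operator in that lemma is
$$(f,b)\mapsto\Big(\int f,\ \Pi\Phi'(q)f+be_L,\ \ell Rf\Big). \tag{21}$$
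It has index zero. When $\int f=0$, we have $\Pi\Phi'(q)f=\mathcal D_Lf$. So (21) is injective, and therefore invertible. At the ends of the path, $b(q)=b_L(\beta_0\pm\delta)$.

By Lemma 9, $\Psi$ is not injective. Rescaling by $q\mapsto L^\alpha q(L\,\cdot)$ and applying Proposition 2, we obtain two distinct isospectral potentials in $X_p$.

**Continuous potentials.** Suppose that $\infty$ is admissible and $N_\infty(\alpha)=0$. Carry out the construction with a finite admissible $p$ so large that $N_p(\alpha)=0$. The potentials on the path are continuous, and so is $\tau^\gamma e_L$.

On $C[0,L]\times\mathbb R$, the operator (21) still has index zero. It is injective because $C[0,L]\subset L^p(0,L)$. So it is invertible, with the same values $b(q)$. Lemma 9 then gives two distinct continuous isospectral potentials. This completes the proof of Theorem 1. ∎
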